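# One Axiom Characterizes Relative Maximum Likelihood Updating, for Every Set of Priors and beyond Maxmin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative Maximum Likelihood (RML) updating shrinks a set of priors linearly towards the priors that best explain the observed event, and then conditions. Cheng (2022) axiomatizes it with three axioms, for maxmin preferences with finitely many extreme priors and unbounded utility. This paper shows that one axiom suffices, for every set of priors, every range of utility and every nonnull event. The axiom asks that any two conditional choices against a sure consequence be jointly justified ex ante by *some* weakly better consequence on the unrealized event. It uses no threshold and no limit. Imposed on any finite number of choices, it characterizes RML for all invariant biseparable preferences, whatever their ambiguity attitude. A variant covers variational preferences. The form of the axiom is sharp. Under maxmin, one choice is not enough and no system of finitely testable axioms works. Beyond maxmin, no fixed number of choices is enough.

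## 1 Introduction

A decision-maker (DM) who holds a set of priors $C$ and observes an event $E$ must decide what the observation says about the priors themselves. Under **full Bayesian (FB)** updating it says nothing, and she conditions every prior. Under **maximum likelihood (ML)** updating she keeps only $C^*(E)\equiv\arg\max_{p\in C}p(E)$. Cheng (2022) introduced a family of rules between these two.

**Definition 1.1** (Cheng, 2022). **Relative Maximum Likelihood (RML)** updating with parameter $\alpha\in[0,1]$ applies Bayes' rule to the priors in
$$C_\alpha(E)\equiv\alpha C^*(E)+(1-\alpha)C .$$

The foundations of these rules rest on what would have been paid had $E$ not occurred. To compare an act $f$ with a sure consequence $x$ after $E$, an FB updater asks how she would rank them ex ante if both paid $x$ outside $E$ (Pires, 2002). An ML updater asks the same question with a very good consequence outside $E$ (Gilboa and Schmeidler, 1993; Cheng, 2022).

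Cheng's main results (Theorems 3.3 and 3.4 there) combine these two counterfactuals in three axioms. They assume that preferences are Maxmin Expected Utility (MEU) before and after updating, and that every prior gives $E$ positive probability. They also assume that utility is unbounded and that $C$ has finitely many extreme points, which excludes smooth sets such as small relative entropy balls. Cheng removes the last two assumptions for ML by modifying its axiom, and states without proof that RML can be treated similarly.

In this paper I show that the two counterfactuals need not be named at all. It is enough to require dynamic consistency given *some* consequence at least as good as $x$, provided that one consequence must serve for a lottery between two decision problems. Theorem 3.2 shows that this axiom alone is equivalent to RML. The theorem holds for every set of priors, every range of utility and every collection of nonnull events. Conditional preferences are assumed to satisfy certainty independence. Their monotonicity, ambiguity aversion and consequentialism are derived.

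The characterization does not depend on ambiguity aversion. Theorem 4.2 shows that the same axiom, imposed on any finite number of problems, characterizes RML for all invariant biseparable preferences. These include Choquet and Hurwicz preferences. Theorem 4.5 drops certainty independence as well, at the cost of naming the counterfactuals, and yields an RML rule for variational preferences. Outside MEU, both theorems impose a nondegeneracy condition on the conditioning events.

It is natural to ask for still simpler axioms, and I rule out two candidates. No finitely testable axioms characterize RML, or even ML, on arbitrary sets of priors (Theorem 3.5). And no fixed number of problems suffices in Theorem 4.2 (Theorem 4.3). The analysis also corrects two points in the statements of Cheng's theorems (Example 3.6).

Section 2 describes the environment and the existing axioms. Section 3 treats MEU preferences, and Section 4 goes beyond them. Section 5 discusses earlier work and Section 6 concludes. Proofs are in Appendix A.

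## 2 Preliminaries

### 2.1 Set up

Let $\Omega$ be a set of states with a sigma-algebra $\Sigma$, and let $\Delta(\Omega)$ be the finitely additive probabilities with the weak\* topology. Consequences $x\in X$ are simple lotteries over prizes. Acts $f\in\mathcal F$ are finite-valued measurable maps from $\Omega$ to $X$. The act $f_Eh$ equals $f$ on $E$ and $h$ on $E^c$. Let $B$ be the space of finite-valued measurable real functions on $\Omega$.

The primitives are an ex-ante preference $\succsim$ and conditional preferences $\{\succsim_E\}_{E\in\mathcal E}$, where $\mathcal E\subseteq\Sigma$ is nonempty. They are represented by functions $U,U_E:\mathcal F\to u(X)$ that agree on $X$ with one nonconstant affine function $u$. The function $U$ is monotone: $u(f)\ge u(g)$ implies $U(f)\ge U(g)$. Write $\operatorname{ce}(f)$ for a consequence that is ex-ante indifferent to $f$.

The ex-ante preference is **constant-linear** if $U(f)=I(u(f))$ for some $I:B\to\mathbb R$ with
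$$I(k\varphi+t)=kI(\varphi)+t\qquad(k\ge0,\ t\in\mathbb R).$$
For a monotone preference this amounts to certainty independence, and such preferences are called **invariant biseparable** (Ghirardato, Maccheroni and Marinacci, 2004). Constant-linearity of $\succsim_E$ is defined in the same way, with a functional $I_E$ that is not assumed to be monotone.

The ex-ante preference is **MEU** if $I(\varphi)=\min_{p\in C}\int\varphi\,dp$ for a nonempty closed convex $C\subseteq\Delta(\Omega)$ (Gilboa and Schmeidler, 1989). In that case put $p^*(E)=\max_{p\in C}p(E)$. An event is **nonnull** if $p^*(E)>0$, and **strictly nonnull** if $p(E)>0$ for all $p\in C$.

### 2.2 Counterfactual Consequences

Let $\succsim$ be invariant biseparable. For $\varphi\in B$ and $s\ge0$ define
$$D_E(\varphi;s)=I(\varphi1_E+s1_{E^c})-I(s1_{E^c}).$$
If $\varphi=u(f)-u(x)$ and $s=u(z)-u(x)$, this equals $U(f_Ez)-U(x_Ez)$. It is the ex-ante advantage of $f$ over $x$ when $z$ is paid outside $E$.

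A monotone constant-linear functional is 1-Lipschitz in the supremum norm, so $D_E(\varphi;\cdot)$ is bounded and continuous. Homogeneity gives
$$D_E(\varphi;ks)=k\,D_E(\varphi/k;s)\qquad(k>0).\tag{2.1}$$

**Lemma 2.1.** *Under MEU, $D_E(\varphi;\cdot)$ is nondecreasing, with*
$$D_E(\varphi;0)=a_E(\varphi)\equiv\min_{p\in C}\int_E\varphi\,dp,\qquad \lim_{s\to\infty}D_E(\varphi;s)=b_E(\varphi)\equiv\min_{p\in C^*(E)}\int_E\varphi\,dp .$$

When $C$ has finitely many extreme points, the limit is reached at a finite $s$. This gives Cheng's "sufficiently good" consequences. For general $C$ the limit need not be reached, and Cheng's axioms take the following limiting form, for $E,F\in\mathcal E$ and $\varphi,\psi\in B$.

**Axiom CR-UO′** (**C**ontingent **R**easoning with **U**ndershooting and **O**vershooting).

If $I_E(\varphi)=0$, then $a_E(\varphi)\le0\le b_E(\varphi)$.

**Axiom EC′** (**E**vent **C**onsistency).

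If $I_E(\varphi)=0$, $a_F(\psi)=a_E(\varphi)$ and $b_F(\psi)=b_E(\varphi)$, then $I_F(\psi)=0$.

Under Cheng's assumptions, the first is the axiom CR-UO, and the case $E=F$ of the second is the axiom DC-CS. The case $E\ne F$ slightly strengthens the axiom EC, for a reason given in Example 3.6.

## 3 Relative Maximum Likelihood Updating

Throughout this section, $\succsim$ is MEU and the events in $\mathcal E$ are nonnull.

### 3.1 Representations

For $\alpha\in[0,1]$ let
$$I_E^\alpha(\varphi)=\inf\left\{\frac{1}{p(E)}\int_E\varphi\,dp:\ p\in C_\alpha(E),\ p(E)>0\right\}.$$
Thus $I_E^0$ is FB and $I_E^1$ is ML. The restriction $p(E)>0$ matters only when $\alpha=0$, where it gives the regular extension of Walley (1991).

**Definition 3.1.** The conditional preferences are represented by **RML on $\mathcal E$** if there is one $\alpha\in[0,1]$ such that $U_E(f)=I^\alpha_E(u(f))$ for all $E\in\mathcal E$ and $f\in\mathcal F$. They are represented by **Contingent RML** if this holds with a parameter $\alpha[E]$ that may depend on $E$.

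### 3.2 Preference Foundation

A **choice at $x$** is a triple $(E,f,g)$ such that $E\in\mathcal E$, $f\succ_Eg$, and one of $f,g$ is the constant act $x$. It records that after $E$ the DM either gave up $x$ for an act or refused to do so. Given $x$, write $f^\lambda=\lambda f+(1-\lambda)x$.

**Axiom DC-U($n$)** (**D**ynamic **C**onsistency given an **U**nspecified consequence).

Let $x$ not be a best consequence, let $(E_i,f_i,g_i)$, $i=1,\dots,n$, be choices at $x$, and let $\theta$ be a probability vector. Then there are $z\succsim x$ and $\lambda\in(0,1]$ such that
$$\sum_{i=1}^n\theta_i\operatorname{ce}\big((f_i^\lambda)_{E_i}z\big)\ \succ\ \sum_{i=1}^n\theta_i\operatorname{ce}\big((g_i^\lambda)_{E_i}z\big).$$

Here a lottery selects one of $n$ decision problems. The axiom says that the DM's conditional choices, taken together, beat the opposite choices ex ante for at least one counterfactual $z\succsim x$. Mixing certainty equivalents prevents hedging across the problems.

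The factor $\lambda$ only makes room for large counterfactuals when utility is bounded. If $u(X)$ is unbounded above, (2.1) shows that one may take $\lambda=1$.

**Theorem 3.2.** *Let $\succsim$ be any MEU preference, let $\mathcal E$ be any collection of nonnull events, and let the conditional preferences be constant-linear. The following are equivalent:*

1. *The conditional preferences are represented by RML on $\mathcal E$.*
2. *DC-U(2) holds.*
3. *DC-U($n$) holds for every $n$.*

*If all events in $\mathcal E$ are strictly nonnull, these are also equivalent to:*

4. *CR-UO′ and EC′ hold.*

*The parameter $\alpha$ is unique if and only if $I_E^0\ne I_E^1$ for some $E\in\mathcal E$.*

Taking $\mathcal E=\{E\}$ shows that Contingent RML is equivalent to DC-U(2) for pairs of choices made after the same event.

*Sketch of proof that 2 implies 1.* RML accepts $\varphi$ after $E$ exactly when $(1-\alpha)a_E(\varphi)+\alpha b_E(\varphi)\ge0$. So each accepted act bounds $\alpha$ from below, and each refused act bounds it from above. Suppose two of these bounds conflict. After rescaling, the advantage of the refused act then exceeds that of the accepted act at $s=0$ and as $s\to\infty$. By (2.1), we can lower the stakes of the refused act and raise the weight on its problem. This leaves both end values unchanged and makes its advantage rise as early as we like. It then exceeds the advantage of the accepted act at every $s$, which violates DC-U(2).

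**Remark.** Cheng leaves open the foundations of intermediate restrictions, such as "$\alpha[E_1]=\alpha[E_2]$ implies $\alpha[E_1\cup E_2]=\alpha[E_1]$". Since $\mathcal E$ is arbitrary, Theorem 3.2 covers this whenever the three parameters are unique. The restriction holds exactly when DC-U(2) on $\{E_1,E_2\}$ implies DC-U(2) on $\{E_1,E_2,E_1\cup E_2\}$.

### 3.3 Sharpness

Two problems are needed, and so is constant-linearity.

**Example 3.3.** By Lemmas 2.1 and A.2, DC-U(1) says that $I_E(\varphi)>0$ implies $b_E(\varphi)>0$ and that $I_E(\varphi)<0$ implies $a_E(\varphi)<0$. This is equivalent to $I_E^0\le I_E\le I_E^1$. Take Cheng's set
$$C=\operatorname{conv}\{(\tfrac12,0,\tfrac12),(0,\tfrac12,\tfrac12),(\tfrac13,\tfrac13,\tfrac13)\},\qquad E=\{\omega_1,\omega_2\}.$$
Every closed interval of posterior probabilities of $\omega_1$ that contains $1/2$ satisfies DC-U(1). RML produces only intervals that are symmetric about $1/2$.

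**Example 3.4.** Let $u(X)=\mathbb R$, and let $E$ be strictly nonnull with $I_E^0\neq I_E^1$. Put $U_E(f)=J(u(f))$, where
$$J(\varphi)=\min_{p\in C}\left\{\frac1{p(E)}\int_E\varphi\,dp+\frac{p^*(E)}{p(E)}-1\right\}.$$
By (A.1), $J(\varphi)$ has the sign of $D_E(\varphi;1)$. So every DC-U($n$) holds, with $\lambda=1$ and $u(z)=u(x)+1$. However, $J(k\varphi)/k$ tends to $I_E^0(\varphi)$ as $k\to\infty$, and by Lemma A.1 to $I^1_E(\varphi)$ as $k\to0$. Thus $J$ is not homogeneous, and the rule is not RML.

Refuting DC-U(2) requires checking every $z$. One might prefer axioms that are **finitely testable**, in the spirit of Chambers, Echenique and Shmaya (2014). This means that whenever a family of preferences violates the axiom, there is a finite set of acts such that every family ranking those acts in the same way also violates it. Pires's axiom for FB is of this kind. For ML and RML no such axioms exist.

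**Theorem 3.5.** *On three states there is a family of ex-ante and conditional MEU preferences that is not represented by Contingent RML, but agrees on every finite set of acts with some family represented by ML. Consequently, no collection of finitely testable axioms characterizes ML, RML or Contingent RML among MEU preferences.*

### 3.4 Comparison with Cheng's Theorems

Theorem 3.2 departs from the statements in the arXiv version of Cheng (2022) in two ways, even on their own domain.

The first concerns the axiom EC. Say that $z$ is sufficiently good for $f$ and $E$ if $U(f_Ez)$ is attained on $C^*(E)$, as in Lemma A.1 there. Every better consequence is then sufficiently good too. Cheng's EC concludes $g\sim_{E_2}x$ from
$$f\sim_{E_1}x,\qquad f_{E_1}x\sim g_{E_2}x,\qquad f_{E_1}z_1\sim g_{E_2}z_2,\qquad x_{E_1}z_1\sim x_{E_2}z_2,$$
where $z_1,z_2$ are sufficiently good for both acts and both events. Because of the last premise, EC does not always force a common parameter.

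**Example 3.6.** Let $C$ be the segment from $(\frac12,\frac12,0)$ to $(\frac16,\frac13,\frac12)$. After a strictly nonnull event $E$, use ML if $p^*(E)=1$ and FB otherwise. This is Contingent RML, so CR-UO and DC-CS hold. It is not RML, because the unique parameter is $1$ at $\{\omega_1,\omega_2\}$ and $0$ at $\{\omega_1,\omega_3\}$.

Nevertheless EC holds. If $z_1,z_2\succ x$, the last premise forces both or neither of $p^*(E_1),p^*(E_2)$ to equal one. The two events then share a parameter, and EC′ on $\{E_1,E_2\}$ gives the conclusion. Otherwise $x$ is itself sufficiently good, so $a=b$ for both $u(f)-u(x)$ and $u(g)-u(x)$. The first two premises make these values zero at $E_1$ and $E_2$ respectively. Hence $g\sim_{E_2}x$ under any parameter.

The second point is uniqueness, which does not follow from the event having an ambiguous probability. In this example $\{\omega_1\}$ has an ambiguous probability, yet every $\alpha$ gives the same conditional preference.

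## 4 Beyond Maxmin Preferences

### 4.1 Arbitrary Ambiguity Attitudes

Let $\succsim$ be invariant biseparable. Call $E$ **uniformly nonnull** if there is $\delta>0$ such that
$$I(\varphi+t1_E)\ge I(\varphi)+\delta t\qquad(\varphi\in B,\ t\ge0).$$
Under MEU this is the same as being strictly nonnull.

Now $D_E(\varphi;\cdot)$ need not be monotone, and it need not converge. Let $\mathcal G$ be the space of bounded continuous functions on $[0,\infty)$. A **mean** is a positive linear functional $L$ on $\mathcal G$ with $L1=1$. A **scale-invariant limit** is a mean $\operatorname{Lim}$ that equals $\lim_{s\to\infty}$ on convergent functions and satisfies $\operatorname{Lim}G(k\,\cdot)=\operatorname{Lim}G$ for all $k>0$.

**Definition 4.1.** The conditional preferences are represented by **RML on $\mathcal E$** if there are $\alpha\in[0,1]$ and a scale-invariant limit such that, for all $E\in\mathcal E$ and $\varphi\in B$, the number $I_E(\varphi)$ is the solution $t$ of
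$$(1-\alpha)D_E(\varphi-t;0)+\alpha\operatorname{Lim}D_E(\varphi-t;\cdot)=0.\tag{4.1}$$
When $\alpha=0$ the second term is omitted.

For a uniformly nonnull event, the left side decreases in $t$ at a rate between $\delta$ and $1$, so the solution exists and is unique. The solution is monotone in $\varphi$, and it is constant-linear by (2.1). The rule therefore maps invariant biseparable preferences to invariant biseparable preferences.

In the standard models the ordinary limit exists, so $\alpha$ is the only parameter.

- Under MEU, Lemma 2.1 shows that (4.1) is Definition 3.1.
- Under Choquet expected utility with any capacity $\nu$, the function $D_E(\varphi;s)$ is constant for $s\ge\max\varphi$. Its value there is $1-\nu(E^c)$ times the integral of $\varphi$ against the Dempster–Shafer update of $\nu$.
- For the Hurwicz functional $\gamma\min_C+(1-\gamma)\max_C$, Lemma A.1 gives the limit
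$$\gamma\min_{p\in C^*(E)}\int_E\varphi\,dp+(1-\gamma)\max_{p\in C^*(E^c)}\int_E\varphi\,dp .$$

**Theorem 4.2.** *Let $\succsim$ be any invariant biseparable preference, let the events in $\mathcal E$ be uniformly nonnull, and let the conditional preferences be constant-linear. They are represented by RML on $\mathcal E$ if and only if DC-U($n$) holds for every $n$.*

The proof explains where the two counterfactuals of RML come from. The axiom makes the DM average over counterfactuals. Certainty independence allows this average to be chosen invariant to the scale of payoffs. A scale-invariant average on $[0,\infty)$ can put weight only at zero and at infinity.

The reduction to two problems in Theorem 3.2 does not extend to this class.

**Theorem 4.3.** *There are an invariant biseparable preference on three states, with piecewise linear $I$, and a uniformly nonnull event $E$ with the following property. For every $n$, some invariant biseparable $\succsim_E$ satisfies DC-U($n$) and is not represented by RML.*

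### 4.2 Without Certainty Independence

Now assume only that $U$ and $U_E$ are as at the start of Section 2.1 and that $u(X)$ is unbounded above. Define
$$V^\alpha_E(f,x)=(1-\alpha)\big[U(f_Ex)-u(x)\big]+\alpha\lim_{u(z)\to\infty}\big[U(f_Ez)-U(x_Ez)\big].$$
Call $E$ **regular** if the limit always exists in $\mathbb R$ and, for each $\alpha\in[0,1]$ and $f$, the function $V^\alpha_E(f,x)$ of $u(x)$ is continuous, nonincreasing and has at most one zero. By monotonicity of $U$, it then has exactly one zero.

**Definition 4.4.** The conditional preferences are represented by **RML on $\mathcal E$** if there is $\alpha\in[0,1]$ such that $U_E(f)$ is this zero for all $E\in\mathcal E$ and $f\in\mathcal F$.

Example 3.4 shows that DC-U no longer singles out RML. The following variant restricts the counterfactual.

**Axiom DC-X** (**D**ynamic **C**onsistency given an e**X**treme consequence).

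Let $(E_i,f_i,g_i)$ be a choice at $x_i$, $i=1,2$, and let $\theta$ be a probability vector. Then
$$\sum_{i=1}^2\theta_i\operatorname{ce}\big((f_i)_{E_i}z_i\big)\succ\sum_{i=1}^2\theta_i\operatorname{ce}\big((g_i)_{E_i}z_i\big)$$
holds either with $z_i=x_i$ for both $i$, or with $z_1=z_2=z$ for all $z$ of sufficiently high utility.

**Theorem 4.5.** *Let the events in $\mathcal E$ be regular. The conditional preferences are represented by RML on $\mathcal E$ if and only if DC-X holds.*

**Example 4.6** (Variational preferences). Let $U(f)=\min_p\{\int u(f)\,dp+c(p)\}$, where $c:\Delta(\Omega)\to[0,\infty]$ is convex and lower semicontinuous with minimum zero (Maccheroni, Marinacci and Rustichini, 2006). Suppose that $x\succ y$ implies $x_Ey\succ y$, and that $p(E)$ attains its maximum on $C=\{c<\infty\}$. Both conditions hold for multiplier preferences whose reference prior gives $E$ positive probability.

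Then $E$ is regular. With $c^*=\min_{C^*(E)}c$, RML gives the variational preference
$$U_E(f)=\inf\frac{\int_Eu(f)\,dr+\alpha\,(c(q)-c^*)+(1-\alpha)\,c(p)}{r(E)},\tag{4.2}$$
where the infimum is over $q\in C^*(E)$ and $p\in C$ such that $r=\alpha q+(1-\alpha)p$ has $r(E)>0$. Appendix A.7 verifies this.

## 5 Related Literature

### 5.1 Updating Rules

The RML rule, its first axiomatization and the weighted equation in $a_E$ and $b_E$ are due to Cheng (2022). So is the device of shrinking acts when utility is bounded. Condition 4 of Theorem 3.2 carries out the extension anticipated in that paper's second appendix. The main contribution here is DC-U, which derives the two counterfactuals that Cheng's axioms take as given.

Gilboa and Schmeidler (1993) introduced updating by a fixed counterfactual act. The FB axiom of Pires (2002) has been studied for Choquet preferences by Eichberger, Grant and Kelsey (2007). FB has been extended to variational and uncertainty-averse preferences by Li (2020, 2022), whose rule for variational preferences is (4.2) with $\alpha=0$.

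Cheng (2021) characterizes an RML rule for convex capacities through binary acts. On those acts (4.1) agrees with that rule, and it does not require convexity. Horie (2016) combines the classical rules for capacities differently, by composing them.

The likelihood-ratio rule of Epstein and Schneider (2007), axiomatized by Kovach (2023) and covered by Hill (2022), also lies between FB and ML. It therefore satisfies DC-U(1). By Theorem 3.2, it violates DC-U(2) whenever it differs from every RML rule.

### 5.2 Methods

The family DC-U($n$) is a cancellation condition in the tradition of de Finetti (1937) and Scott (1964). The first step in the proof of Theorem 4.2 is the usual separation argument for such conditions. The second step follows the standard construction of Banach limits.

## 6 Concluding Remarks

RML was introduced as a convenient interpolation between two familiar rules. The results above show that it also follows from a weak form of dynamic consistency. If a DM satisfies certainty independence and can always justify her conditional choices jointly by some consequence at least as good as the sure alternative, then she updates by RML. Under MEU it is enough to check two choices at a time.

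Outside MEU, I have treated only uniformly nonnull or regular events. I do not know what the axioms imply for the remaining events.

## Appendix A: Proofs of Results

### A.1 Preliminary Lemmas

**Lemma A.1.** *Let $K$ be compact, let $\Phi:K\to(-\infty,\infty]$ be lower semicontinuous, and let $\Psi:K\to\mathbb R$ be continuous. Suppose that $\Psi$ is nonnegative on $\{\Phi<\infty\}$ and vanishes somewhere on that set. Then $\min_K(\Phi+s\Psi)$ is nondecreasing in $s\ge0$ and tends to $\min\{\Phi(p):\Psi(p)=0\}$ as $s\to\infty$.*

*Proof.* Monotonicity is clear, and the limit $\ell$ is at most the stated minimum. The sets $\{\Phi+s\Psi\le\ell\}$ are nonempty, closed and decreasing in $s$. They therefore have a common point $p$. This point satisfies $\Psi(p)=0$ and $\Phi(p)\le\ell$. ∎

*Proof of Lemma 2.1.* Since $I(s1_{E^c})=s(1-p^*(E))$,
$$D_E(\varphi;s)=\min_{p\in C}\left\{\int_E\varphi\,dp+s\big(p^*(E)-p(E)\big)\right\}.\tag{A.1}$$
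Apply Lemma A.1. ∎

**Lemma A.2.** *Let all preferences be constant-linear. Then DC-U($n$) is equivalent to the following condition. For any nonempty list of at most $n$ triples $(E_i,\varphi_i,w_i)\in\mathcal E\times B\times\mathbb R$ with $w_iI_{E_i}(\varphi_i)>0$,*
$$\sum_iw_iD_{E_i}(\varphi_i;s)>0\quad\text{for some }s\ge0.\tag{A.2}$$

*Proof.* Take choices at $x$ and weights $\theta_i$, and discard the choices with zero weight. Let $h_i$ be the act other than $x$ in the $i$th choice, and put $\varphi_i=u(h_i)-u(x)$. Put $w_i=\theta_i$ if $h_i$ is chosen and $w_i=-\theta_i$ otherwise. Then $w_iI_{E_i}(\varphi_i)>0$. The utility difference between the two sides of the axiom is
$$\lambda\sum_iw_iD_{E_i}\!\left(\varphi_i;\frac{u(z)-u(x)}{\lambda}\right).$$
Since $x$ is not best, the last argument ranges over all of $[0,\infty)$. The conclusion of the axiom is thus (A.2).

Conversely, take any list of triples and an $x$ with $u(x)$ interior to $u(X)$. Condition (A.2) is unchanged when all $w_i$ are multiplied by a common positive number. By (2.1), the same is true for the $\varphi_i$. So we may assume that $\sum|w_i|=1$ and that each $u(x)+\varphi_i$ takes values in $u(X)$. The list then arises from choices at $x$. ∎

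### A.2 Proof of Theorem 3.2

Write
$$W_E^\alpha(\varphi)=(1-\alpha)a_E(\varphi)+\alpha b_E(\varphi)=\min_{p\in C_\alpha(E)}\int_E\varphi\,dp .$$
This is nondecreasing in $\alpha$ and continuous in $\varphi$. A prior with $p(E)=0$ has $\int_E\varphi\,dp=0$, so
$$I_E^\alpha(\varphi)\ge0\iff W_E^\alpha(\varphi)\ge0.\tag{A.3}$$

**Necessity (1 implies 3).** Take triples as in Lemma A.2, and let $G(s)$ be the sum in (A.2).

Suppose first that all $w_i$ are positive. Since $C^*(E_i)\subseteq C_\alpha(E_i)$, we have $b_{E_i}(\varphi_i)\ge p^*(E_i)I_{E_i}(\varphi_i)>0$. Hence $\lim G>0$.

Suppose instead that some $w_i$ is negative. By (A.3), each $w_iW^\alpha_{E_i}(\varphi_i)$ is nonnegative, and it is positive when $w_i<0$. Hence $(1-\alpha)G(0)+\alpha\lim G>0$.

In both cases $G$ is positive somewhere. This proves 3, and 3 clearly implies 2.

**Sufficiency (2 implies 1).** Call $(E,\varphi)$ *accepted* if $I_E(\varphi)>0$ and *refused* if $I_E(\varphi)<0$.

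*Step 1.* Apply (A.2) to a single triple. By Lemma 2.1, an accepted pair has $b_E(\varphi)>0$ and a refused pair has $a_E(\varphi)<0$.

*Step 2.* Let $(E,\varphi)$ be accepted and $(F,\psi)$ refused. I claim that no $\beta\in[0,1]$ satisfies
$$W_E^\beta(\varphi)<0<W_F^\beta(\psi).\tag{A.4}$$

Suppose one does. By Step 1, $a_E(\varphi)<b_E(\varphi)$ and $a_F(\psi)<b_F(\psi)$. Multiply $\varphi$ and $\psi$ by positive numbers so that both gaps $b-a$ equal one. This preserves acceptance, refusal and (A.4). Now $W^\beta=a+\beta$ for both pairs, so
$$a_E(\varphi)<a_F(\psi),\qquad b_E(\varphi)<b_F(\psi).$$
By continuity, choose $s_0>0$ with $D_E(\varphi;s_0)<a_F(\psi)$. By Lemma 2.1, choose $k>0$ with $D_F(\psi;ks_0)>b_E(\varphi)$. Monotonicity gives
$$D_E(\varphi;s)<a_F(\psi)\le D_F(\psi;ks)\qquad(s\le s_0),$$
$$D_E(\varphi;s)\le b_E(\varphi)<D_F(\psi;ks)\qquad(s\ge s_0).$$
By (2.1), $D_E(\varphi;s)-kD_F(\psi/k;s)<0$ for every $s\ge0$. This contradicts (A.2) for the triples $(E,\varphi,1)$ and $(F,\psi/k,-k)$.

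*Step 3.* By Step 1, for an accepted pair the set $\{\beta\in[0,1]:W^\beta_E(\varphi)\ge0\}$ is a nonempty interval $[l,1]$. For a refused pair the set $\{\beta\in[0,1]:W_F^\beta(\psi)\le0\}$ is a nonempty interval $[0,r]$. Step 2 gives $l\le r$ for every such $l$ and $r$. Let $\alpha$ be the supremum of the numbers $l$. Then, for all $E\in\mathcal E$,
$$I_E(\varphi)>0\Rightarrow W^\alpha_E(\varphi)\ge0,\qquad I_E(\varphi)<0\Rightarrow W_E^\alpha(\varphi)\le0 .$$

*Step 4.* If $I_E(\varphi)\ge0$, then $W_E^\alpha(\varphi+t)\ge0$ for all $t>0$, so $W^\alpha_E(\varphi)\ge0$.

If $I_E(\varphi)<0$, then $W_E^\alpha(\varphi)<0$. For $\alpha=0$ this is Step 1. For $\alpha>0$, choose $t>0$ with $I_E(\varphi+t)<0$ and note that
$$W^\alpha_E(\varphi)+\alpha t\,p^*(E)\le W^\alpha_E(\varphi+t)\le0 .$$

By (A.3), $I_E(\varphi)\ge0$ if and only if $I^\alpha_E(\varphi)\ge0$. Applying this to $\varphi-t$ for all real $t$ gives $I_E=I_E^\alpha$.

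**Equivalence of 1 and 4.** For strictly nonnull $E$, both $a_E(\varphi+t)$ and $b_E(\varphi+t)$ are strictly increasing in $t$. Hence $I^\alpha_E(\varphi)=0$ if and only if $W^\alpha_E(\varphi)=0$. Together with $a_E\le b_E$, this shows that 1 implies 4.

Assume 4. Suppose first that $I_E(\varphi)=0$ always implies $a_E(\varphi)=b_E(\varphi)$. By CR-UO′ both values are then zero, so $I_E^\alpha(\varphi)=0$ for every $\alpha$. By constant-linearity, every $\alpha$ represents the preferences.

Otherwise, fix $(E,\varphi)$ with $I_E(\varphi)=0$ and $a_E(\varphi)<b_E(\varphi)$. By CR-UO′, after rescaling, $(a_E(\varphi),b_E(\varphi))=(-\alpha,1-\alpha)$ for some $\alpha\in[0,1]$. Let $I^\alpha_F(\psi)=0$. Then $(a_F(\psi),b_F(\psi))=k(-\alpha,1-\alpha)$ for some $k\ge0$.

- If $k>0$, EC′ applied to $k\varphi$ gives $I_F(\psi)=0$.
- If $k=0$, put $t=I_F(\psi)$. CR-UO′ gives $a_F(\psi-t)\le0\le b_F(\psi-t)$, so $t=0$.

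By constant-linearity, $I_F=I_F^\alpha$.

**Uniqueness.** Since $I_E^0\le I_E^\alpha\le I^1_E$, all parameters agree at $E$ when $I_E^0=I^1_E$.

Conversely, suppose $I_E^\alpha=I_E^\beta$ with $\alpha\ne\beta$, and let $I_E^\alpha(\varphi)=0$. Applying (A.3) to $\varphi-t$ for $t\ge0$ and using continuity gives $W_E^\alpha(\varphi)=W_E^\beta(\varphi)=0$. Thus $a_E(\varphi)=b_E(\varphi)=0$, and $0\le I_E^0(\varphi)\le I_E^1(\varphi)=0$. Every function differs by a constant from such a $\varphi$, so $I_E^0=I_E^1$. ∎

### A.3 Proof of Theorem 3.5

Let $E=\{\omega_1,\omega_2\}$, and give the simplex the coordinates $(p_1-p_2,\ p_1+p_2)$. Let $C$ consist of the points within Euclidean distance $\frac1{10}$ of the segment $[-\frac1{10},\frac1{10}]\times\{\frac12\}$. It lies in the interior of the simplex, and
$$C^*(E)=[-\tfrac1{10},\tfrac1{10}]\times\{\tfrac35\}.$$
Let $p^0$ be the midpoint of this edge. After $E$, use expected utility with the posterior $(\frac12,\frac12)$ of $p^0$. After every other nonempty event, use ML.

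Then $I_E(1_{\{\omega_1\}})=\frac12>\frac5{12}=I_E^1(1_{\{\omega_1\}})$. Since $I_E^\alpha\le I_E^1$ for all $\alpha$, the family is not Contingent RML.

At each point of $C^*(E)$, including its endpoints, the only supporting line of $C$ is horizontal. So an affine function that is minimized over $C$ at a point of $C^*(E)$ is also minimized at $p^0$.

For each of the other two-state events $F$, the level lines of $p(F)$ are not horizontal. All segments in the boundary of $C$ are horizontal. Hence $C^*(F)$ is a single point $p^F$, and it lies outside $C^*(E)$.

Given finitely many acts, choose for each a minimizing prior that either equals $p^0$ or lies outside $C^*(E)$. Let $C'$ be the convex hull of these priors, $p^0$ and the two points $p^F$. Then $C'\subseteq C$ gives each of the acts the same ex-ante value as $C$. Its maximum likelihood sets are $\{p^0\}$ for $E$ and $\{p^F\}$ for each $F$. Updating on a singleton or on $\Omega$ is trivial. So ML updating of $C'$ reproduces all ex-ante and conditional rankings of the given acts.

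It follows that every finitely testable axiom satisfied by all ML families is satisfied by this family. This proves the last claim. ∎

### A.4 Proof of Theorem 4.2

**Necessity.** The functional $LG=(1-\alpha)G(0)+\alpha\operatorname{Lim}G$ is a mean. Since the left side of (4.1) is strictly decreasing in $t$, the number $LD_E(\varphi;\cdot)$ has the sign of $I_E(\varphi)$. So $L$ is positive on the sum in (A.2), and that sum must be positive somewhere.

**Sufficiency.** Let
$$\mathcal A=\{wD_E(\varphi;\cdot):E\in\mathcal E,\ \varphi\in B,\ wI_E(\varphi)>0\}.$$
Let $M$ be the set of means that are nonnegative on $\mathcal A$. The set of all means is convex and weak\* compact, and so is $M$.

*Step 1: $M$ is nonempty.* Take $G_1,\dots,G_n\in\mathcal A$. As $L$ ranges over all means, the vectors $(LG_1,\dots,LG_n)$ form a compact convex set. Suppose this set misses $\mathbb R^n_+$. Separation gives a probability vector $\theta$ with $\sum\theta_iLG_i<0$ for every mean $L$. Evaluation at any $s$ is a mean, so this contradicts (A.2). The finite intersection property now gives $M\neq\emptyset$.

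*Step 2: $M$ contains a scale-invariant mean.* For $k>0$ put $(T_kL)G=L(G(k\,\cdot))$. By (2.1) and homogeneity of $I_E$, the set $\mathcal A$ is closed under $G\mapsto G(k\,\cdot)$. So each $T_k$ maps $M$ into itself.

The Markov–Kakutani theorem states that commuting continuous affine self-maps of a nonempty compact convex set in a Hausdorff locally convex space have a common fixed point. Fix $L\in M$ with $T_kL=L$ for all $k$.

*Step 3: $L$ has the form in (4.1).* Let $e_k(s)=\min\{ks,1\}$ and $\alpha=Le_1\in[0,1]$. Then $Le_k=\alpha$ for all $k>0$.

Suppose $G\in\mathcal G$ vanishes at zero and tends to zero at infinity. Given $\varepsilon>0$, choose $R>1$ such that $|G|\le\varepsilon$ outside $[1/R,R]$. For $k\ge R$, the function $e_k-e_{1/k}$ is nonnegative everywhere and at least $1-R/k$ on $[1/R,R]$. For large $k$, therefore,
$$|G|\le\varepsilon+\|G\|_\infty(e_k-e_{1/k}).$$
Thus $|LG|\le\varepsilon$, and so $LG=0$.

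For any convergent $G$, apply this to $G-G(0)(1-e_1)-(\lim G)e_1$ to obtain
$$LG=(1-\alpha)G(0)+\alpha\lim G .$$

Now define $L'G=LG-(1-\alpha)G(0)$ on all of $\mathcal G$. If $G\ge0$, then $LG\ge L(G\cdot(1-e_1))=(1-\alpha)G(0)$. So $L'$ is positive and scale-invariant, and $L'1=\alpha$. If $\alpha=0$, then $L'=0$. If $\alpha>0$, then $L'/\alpha$ is a scale-invariant limit.

*Step 4: the representation.* The function $t\mapsto LD_E(\varphi-t;\cdot)$ is continuous. Because $L\in M$, it is nonnegative for $t<I_E(\varphi)$ and nonpositive for $t>I_E(\varphi)$. It therefore vanishes at $I_E(\varphi)$, which is (4.1). ∎

### A.5 Proof of Theorem 4.3

*Step 1: the ex-ante preference.* Let $E=\{\omega_1,\omega_2\}$ and $\eta=1/100$. For $\varphi\in\mathbb R^3$ write $t=(\varphi_1+\varphi_2)/2$ and $d=(\varphi_1-\varphi_2)/2$. Define
$$I(\varphi)=\frac{\varphi_1+\varphi_2+\varphi_3}{3}+\eta\max\{0,\ d-|\varphi_3-t-3d|\}.$$
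This functional is constant-linear, continuous and piecewise linear. On each piece, every partial derivative is at least $\frac13-\frac52\eta>0$. So $I$ is monotone and $E$ is uniformly nonnull.

Let $H(r)=\max\{0,1-|r-3|\}$, which vanishes outside $[2,4]$. Writing $\tau=t/d$ when $d>0$,
$$D_E(\varphi;s)=\begin{cases}\frac23t,&d\le0,\\[2pt] d\left[\frac23\tau+\eta H(s/d-\tau)\right],&d>0.\end{cases}$$
For $\varphi=(1,-1,0)$ this vanishes at $s=0$ and for large $s$. Every RML rule therefore gives $(1,-1,0)$ the value zero.

*Step 2: the conditional preference.* Fix $n$. For $\tau\in[-1,1]$ put
$$\rho(\tau)=\frac1{\log5}\int_1^5H(r-\tau)\frac{dr}r,\qquad Q(\tau)=\frac23\tau+\frac\eta n\rho(\tau).$$
The function $\rho$ is 1-Lipschitz with values in $(0,1]$. Hence $Q$ is strictly increasing and has a zero $\tau_n\in(-1,0)$. Define
$$I_E(\varphi)=t-\tau_n\max\{d,0\}.$$
This functional is constant-linear, and it is monotone because $|\tau_n|<1$. It is not RML, because $I_E(1,-1,0)=-\tau_n>0$.

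*Step 3: DC-U($n$) holds.* Take at most $n$ triples $(E,\varphi^i,w_i)$ as in Lemma A.2, with associated numbers $t^i,d^i,\tau^i$. Give the set $\bigcup_{d^i>0}[d^i,5d^i]$ the density $1/(ns\log5)$. Its total mass is at most one. Put the remaining mass at a point $s$ so large that every term $H(s/d^i-\tau^i)$ vanishes there. Call the resulting probability measure $\mu$.

For each $i$, the integral $\int D_E(\varphi^i;s)\,d\mu(s)$ has the sign of $I_E(\varphi^i)$:

- If $d^i\le0$, the integral is $\frac23t^i$, and $I_E(\varphi^i)=t^i$.
- If $d^i>0$ and $|\tau^i|\le1$, then $H(s/d^i-\tau^i)$ vanishes outside $[d^i,5d^i]$. The integral is $d^iQ(\tau^i)$, which has the sign of $\tau^i-\tau_n$.
- If $d^i>0$ and $|\tau^i|>1$, then $\frac23|\tau^i|>\eta$. The integral has the sign of $\tau^i$, which is that of $\tau^i-\tau_n$.

The sum in (A.2) thus has a positive integral against $\mu$, so it is positive somewhere. ∎

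### A.6 Proof of Theorem 4.5

For a choice $\kappa=(E,f,g)$ at $x$, let $\ell_\kappa(\alpha)=V_E^\alpha(f,x)$ if $g=x$, and $\ell_\kappa(\alpha)=-V^\alpha_E(g,x)$ if $f=x$. This function is affine in $\alpha$, with
$$\ell_\kappa(0)=U(f_Ex)-U(g_Ex),\qquad \ell_\kappa(1)=\lim_{u(z)\to\infty}[U(f_Ez)-U(g_Ez)].$$

**Necessity.** Under RML with parameter $\alpha$, regularity gives $\ell_\kappa(\alpha)>0$ for every choice. So $\theta_1\ell_{\kappa_1}+\theta_2\ell_{\kappa_2}$ is positive at $\alpha$, and hence at $0$ or at $1$. This gives DC-X.

**Sufficiency.** For any two choices and any $\theta$, DC-X gives
$$\max_{\alpha\in[0,1]}\big[\theta_1\ell_{\kappa_1}(\alpha)+\theta_2\ell_{\kappa_2}(\alpha)\big]\ge0 .$$
By the minimax theorem for $2\times2$ games, some $\alpha$ makes both $\ell_{\kappa_1}$ and $\ell_{\kappa_2}$ nonnegative. The compact intervals $\{\alpha\in[0,1]:\ell_\kappa(\alpha)\ge0\}$ thus intersect pairwise, so they have a common point $\alpha$.

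Suppose $U_E(f)$ differs from the zero of $V^\alpha_E(f,\cdot)$. Take $x$ with $u(x)$ strictly between the two. By regularity, the DM's choice $\kappa$ between $f$ and $x$ has $\ell_\kappa(\alpha)<0$, a contradiction. ∎

### A.7 Verification of Example 4.6

Put $t=u(x)$. Apply Lemma A.1 with $\Psi(p)=p^*(E)-p(E)$, first to $\Phi(p)=\int_E(u(f)-t)\,dp+c(p)$ and then to $\Phi=c$. This gives
$$V_E^\alpha(f,x)=(1-\alpha)\min_{p\in C}\left\{\int_E(u(f)-t)\,dp+c(p)\right\}+\alpha\min_{q\in C^*(E)}\left\{\int_E(u(f)-t)\,dq+c(q)-c^*\right\}.$$

As a function of $t\in\mathbb R$, the right side is continuous, concave and nonincreasing. It is positive for $t<\min u(f)$, because $x\succ y$ implies $x_Ey\succ y$, and in particular $p^*(E)>0$. Such a function has at most one zero, so $E$ is regular.

The right side is nonnegative exactly when $t\,r(E)$ is at most the numerator in (4.2) for all $p$ and $q$. Pairs with $r(E)=0$ satisfy this automatically. The zero is therefore given by (4.2). ∎
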